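# Narrow lognormal pulses in the presence of ray chaos

Claude

*Autonomous unpublished manuscript*

**Abstract.** The early arrivals of the 1994 Acoustic Engineering Test (AET) were narrow pulses with nearly lognormal peak intensities, yet ray simulations attribute each one to many chaotic micromultipaths. We prove that these properties are compatible and identify the parameter that controls the wavefield. A timefront branch is modelled, in the apex approximation, by Gaussian phase screens with arbitrary spectra. If the Fresnel-filtered scattering strength $\varepsilon$ is small, the received pulse is within $O(\varepsilon)$ of a delayed copy of the transmitted pulse. The delay is the travel time of one eigenray in a smoothed ocean. Under a mild spectral condition the peak intensity is asymptotically lognormal, with an explicit variance and an error bound. No restriction is placed on the number of screens, the phase fluctuations, the ray deflections or the Lyapunov exponent. The bounds hold uniformly over a family of oceans in which the number of micromultipaths and their time spread both diverge.

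## I. INTRODUCTION

Sound rays in the deep ocean become chaotic within a few hundred kilometers when internal waves are present. Pulses can nevertheless be identified across an ocean basin. In the AET, 75 Hz signals were received at a range of 3252 km [2]. The early arrivals were spread by only about 2 ms, and their peak intensities were close to lognormal [3,4]. Path integral theory [5] had predicted much broader pulses and an exponential intensity distribution. Colosi [6] proposed a modification that moves the prediction into the unsaturated regime, but in that theory the unsaturated regime has no micromultipaths.

Beron-Vera et al. [1] found numerically that each early arrival contains a great many widely separated micromultipaths. They explained the small time spread by a first order calculation in the apex approximation. For the intensity they argued that lognormal ray amplitudes [7], added with nearly equal travel times and Maslov indices, give a nearly lognormal sum. They noted that this step lacked a rigorous argument. They also expected that finite frequency smoothing would not generally remove the effects of nonlocal micromultipathing.

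The theory of ray travel times has since been refined [8–10], and transport theory has been extended to broadband timefronts [11]. The work closest to ours is that of Hegewisch, Cerruti and Tomsovic [12]. They observed that fine structure can complicate the rays arbitrarily without changing the wavefield, and they determined numerically how much of it can be filtered out. These studies do not prove an intensity distribution for a pulse whose rays are chaotic.

The lognormal law and its variance belong to Rytov's method [13]. Its range of validity has been examined by computing further terms of the perturbation series [14,15]. Limit theorems for random paraxial waves have been obtained in scalings that lead to Gaussian speckle [16,17]. We know of no earlier error bound for the lognormal law that is uniform over spectra and so remains valid under ray chaos.

Such a bound is established here, together with a bound on the distortion of the whole pulse. Within the apex model, this replaces the first order and heuristic arguments of Ref. 1 with a proof for the wavefield itself. It also shows that neither small micromultipath time differences nor lognormal ray amplitudes are needed.

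Section II describes the model and states the results. Section III treats the eigenrays. Section IV proves the results on pulse shape and intensity, and Sec. V discusses their scope.

## II. MODEL WAVEFIELDS

Consider a timefront branch whose rays have $n$ upper turning points. We make three modelling assumptions.

1. Internal waves act only at the upper turns, where they add a delay depending on the range of the turn. This is the apex approximation [1,5].
2. The length $R$ of each ray segment is linear in the horizontal slowness $p_r$, and $R'=dR/dp_r$ has the same sign on all segments.
3. The delays at different turns are independent stationary Gaussian functions of range.

Lengthening a segment by $\Delta r$ adds $p_r\Delta r+(\Delta r)^2/2R'$ to its travel time, and the linear terms cancel between fixed endpoints. Let $\sigma_0$ be the center angular frequency. Measure time in units of $1/\sigma_0$, and the range displacement $x_j$ of the $j$th turn in units of the Fresnel length $(|\sum R'|/\sigma_0)^{1/2}$. Let $t_j$ be the fraction of $\sum R'$ accumulated before that turn, with $t_0=0$ and $t_{n+1}=1$. Relative to the unperturbed arrival, the travel time is

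$$
T=\sum_{j=0}^{n}\frac{(x_{j+1}-x_j)^2}{2(t_{j+1}-t_j)}+\sum_{j=1}^nV_j(x_j). \tag{1}
$$

For $R'<0$ the sign of time is reversed, which conjugates the field. The actual source and receiver are at $x_0=x_{n+1}=0$, but we shall also use displaced endpoints $x_0=y$, $x_{n+1}=x$. The delays are finite Fourier sums over wavenumbers $k>0$,

$$
V_j(u)=\sum_k m_j(k)^{1/2}\,(\alpha_{jk}\cos ku+\alpha'_{jk}\sin ku), \tag{2}
$$

with independent standard normal coefficients and arbitrary spectra $m_j\ge0$.

At frequency $\lambda\sigma_0$, with $\frac12\le\lambda\le2$, the wavefield associated with (1) is the kernel of the unitary operator

$$
\mathcal U=U_{1-t_n}e^{i\lambda V_n}U_{t_n-t_{n-1}}\cdots e^{i\lambda V_1}U_{t_1},\qquad U_t=e^{it\partial^2/2\lambda}. \tag{3}
$$

The free kernel is $U_t(x,y)=(\lambda/2\pi it)^{1/2}e^{i\lambda(x-y)^2/2t}$. We work with the normalized kernel $F_\lambda(x,y)=\mathcal U(x,y)/U_1(x,y)$. No further approximation to this model enters Results 1–3.

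Put $\ell_j=(1-t_j)y+t_jx$, $g_{ij}=g_{ji}=t_i(1-t_j)$ for $i\le j$, and $g_j=g_{jj}$. Expand $e^{i\lambda V_j(u)}=\sum_\kappa c_j(\kappa)e^{i\kappa u}$. This series converges absolutely, and $\sum_\kappa|c_j(\kappa)|$ has finite moments. Gaussian integration gives

$$
F_\lambda=\sum_{\kappa_1,\dots,\kappa_n}\prod_jc_j(\kappa_j)\,\exp\Big(i\sum_j\kappa_j\ell_j-\frac{i}{2\lambda}\sum_{i,j}g_{ij}\kappa_i\kappa_j\Big). \tag{4}
$$

Moving the endpoints is thus equivalent to translating $V_j$ by $\ell_j$. Hence $F_\lambda(x,y)$ is stationary in $(x,y)$, jointly in $\lambda$.

For $K\ge1$, let $V^K$ be the smoothed ocean that retains only $k\le K$, and let $F^K_\lambda$ be its field. Define

$$
\varepsilon^2=\sum_{j,k}\min(1,k^4)\,m_j(k),\qquad \varepsilon_K^2=\sum_j\sum_{k>K}m_j(k)\le\varepsilon^2. \tag{5}
$$

Stationarity makes the coefficients $c_j(\kappa)$ orthogonal, with $\sum_\kappa\mathbb E|c_j(\kappa)|^2=1$. Averaging (4) over the modes $k>K$ gives $e^{-\lambda^2\varepsilon_K^2/2}F_\lambda^K$. Therefore

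$$
\mathbb E|F_\lambda|^2=\mathbb E|F^K_\lambda|^2=1,\qquad \mathbb E|F_\lambda-F_\lambda^K|^2=2-2e^{-\lambda^2\varepsilon_K^2/2}\le4\varepsilon_K^2. \tag{6}
$$

This is an exact counterpart of the convergence found numerically in Ref. 12.

A pulse compressed by replica correlation has a nonnegative spectrum $S(d\lambda)$. We take $S$ to be any probability measure on $[\frac12,2]$. As functions of time $\theta$, the received and unperturbed pulses are

$$
P(\theta)=\int F_\lambda(0,0)e^{-i\lambda\theta}S(d\lambda),\qquad P_0(\theta)=\int e^{-i\lambda\theta}S(d\lambda).
$$

The peak amplitude is $A=\sup_\theta|P(\theta)|$, and the broadband Rytov variance is

$$
s^2=\sum_{j,k}m_j(k)\Big[\int\lambda\sin\frac{g_jk^2}{2\lambda}\,S(d\lambda)\Big]^2\le4\varepsilon^2 . \tag{7}
$$

Below, $C$, $c$ and $d$ denote positive absolute constants. They do not depend on $n$, $t_j$, $m_j$, $S$, $\lambda$ or $K$.

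**Result 1.** *With probability at least $1-C\varepsilon^8$, the smoothed ocean $V^1$ has exactly one eigenray. If $\tau$ is the least travel time in $V^1$, then*

$$
\mathbb E\,\sup_\theta|P(\theta)-P_0(\theta-\tau)|\le C\varepsilon. \tag{8}
$$

**Result 2.** *Let $\Phi$ be the standard normal distribution function. If $s>0$, then for every $K\ge1$*

$$
\sup_\xi\big|\mathbb P(\ln A^2\le2s\xi)-\Phi(\xi)\big|\le C\left[\frac{(K^d\varepsilon)^{3/2}+\varepsilon_K}{s}\right]^{1/2}. \tag{9}
$$

The peak intensity is therefore asymptotically lognormal as $\varepsilon\to0$, provided that $s/\varepsilon$ stays away from zero and $\varepsilon_K/\varepsilon\to0$ uniformly as $K\to\infty$. The phase variance $\sum m_j$, the deflection variance $\sum k^2m_j$ and the curvature variance $\sum k^4m_j$ may all be arbitrarily large. The last of these drives ray chaos.

As an example, take $t_j=j/(n+1)$ and

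$$
m_j(k)=\frac{b^2k_0}{n\,k^3},\qquad k=k_0,2k_0,\dots,Lk_0,\qquad k_0\le\tfrac12,\quad Lk_0\ge1. \tag{10}
$$

This power law gives the $u^2\ln(1/u)$ structure function familiar from internal wave theory [5]. Direct summation shows that $\varepsilon^2\le2b^2$ and $\varepsilon_K\le b/K$. The modes with $\frac12\le k\le1$ alone give $s\ge cb$. For $b\le1$, choose $K=b^{-1/(3d+2)}$. The errors in (8) and (9) are then at most $Cb$ and $Cb^{1/(6d+4)}$, uniformly in $n$, $k_0$ and $L$. The rays of the same oceans behave very differently.

**Result 3.** *In (10), fix $n$, $b$ and $k_0$, and let $L\to\infty$. The number of eigenrays and the spread of their travel times tend to infinity in probability. The intensity of the strongest eigenray tends to zero in probability. The mean total ray intensity is one, but the part that arrives before any fixed time tends to zero.*

## III. CHAOTIC MICROMULTIPATHS AND THEIR STATISTICS

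Rays are the stationary paths of (1). Their slopes $p_j=(x_{j+1}-x_j)/(t_{j+1}-t_j)$ obey $p_j=p_{j-1}+V_j'(x_j)$. Let $\gamma(p)$ be the ray launched from the origin with slope $p$, and let $X(p)$ be its endpoint. Its geometric intensity is $1/|J|$, where $J=X'(p)$.

Write $V^\gamma=(V_j(x_j+\cdot))_j$ for the ocean as seen from a ray $\gamma$. With $W=V^\gamma$, iteration of the variational equation gives

$$
J(W)=1+\sum_{r\ge1}\ \sum_{j_1<\dots<j_r}t_{j_1}(t_{j_2}-t_{j_1})\cdots(1-t_{j_r})\prod_{i=1}^rW_{j_i}''(0). \tag{11}
$$

We need a counting formula of Kac–Rice type [18]. For every measurable $\Psi\ge0$,

$$
\mathbb E\sum_{\text{eigenrays }\gamma}\Psi(V^\gamma)=\mathbb E\big[|J(W)|\,\Psi(W)\big], \tag{12}
$$

where $W$ on the right is distributed as $V$.

To prove this, note that $x_j$ depends only on earlier screens, so $V^{\gamma(0)}$ has the law of $V$. The shear $V_j\mapsto V_j(\cdot+pt_j)$ preserves that law and maps rays to rays. Consequently $(X(p),V^{\gamma(p)})$ has the law of $(X(0)+p,V^{\gamma(0)})$, and the left side of (12) is the same for every receiver position. Change of variables gives

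$$
\int_0^1dx\sum_{p:\,X(p)=x}\Psi(V^{\gamma(p)})=\int|X'(p)|\,\Psi(V^{\gamma(p)})\,\mathbf 1_{\{0\le X(p)\le1\}}\,dp .
$$

Taking expectations yields (12).

By (12), the number $N$ of eigenrays is almost surely finite, and none has $J=0$. Since $X(p)-p$ is bounded, the signs of $J$ over the eigenrays sum to one. Thus $N=1+2N_-$, where $N_-$ counts those with $J<0$. With $J_-=\max(-J,0)$, we obtain

$$
\mathbb E[N\mathbf 1_{\{N>1\}}]\le3\,\mathbb EN_-=3\,\mathbb EJ_-. \tag{13}
$$

We apply this first to the smoothed ocean $V^K$. Put

$$
\delta_j^2=\sum_{k\le K}k^4m_j(k),\qquad\delta^2=\sum_j\delta_j^2\le K^4\varepsilon^2,
$$

and suppose $\delta\le1$. The coefficients in (11) are at most one. Its part of degree $r$ therefore has root mean square at most $\delta^r/\sqrt{r!}$. For a Gaussian polynomial of degree $r$, the $L^q$ norm is at most $(q-1)^{r/2}$ times the $L^2$ norm when $q\ge2$ [19]. Hence

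$$
\mathbb EJ=1,\qquad \|J-1\|_{8}\le C\delta,\qquad \mathbb EJ_-\le\mathbb E(J-1)^8\le C\delta^8. \tag{14}
$$

Let $G$ be the event that $V^K$ has a unique eigenray $\gamma$. Then $\mathbb P(G^c)\le C\delta^8$. For $K=1$ this is the first assertion of Result 1.

An eigenray satisfies $x_j=-\sum_ig_{ji}W_i'(0)$, so the original ocean can be recovered from $W=V^\gamma$. Let $w(W)$ equal $|J|$ if the recovered ocean has a unique eigenray, and zero otherwise. Equations (12)–(14) give

$$
\mathbb E[\mathbf 1_G\Psi(V^\gamma)]=\mathbb E[w\Psi(W)],\qquad \mathbb E|w-J|\le5\,\mathbb EJ_-\le C\delta^8. \tag{15}
$$

We turn to Result 3, for which no smoothing is applied. In (10), the covariance of $V_j'$ at lag $u$ is $(b^2/n)\sum_{l\le L}l^{-1}\cos(lk_0u)$. Its value $D$ at $u=0$ diverges with $L$. It remains bounded when $u$ stays away from multiples of the period $2\pi/k_0$.

Launch $r$ rays whose positions at the first screen are distinct modulo the period. Their kicks there are Gaussian with covariance matrix $D\,\mathrm{Id}+O(1)$. Their separations at the next screen are Gaussian with diverging variance, and so become uniform modulo the period. The argument can thus be repeated conditionally at each screen. It follows that the $r$ endpoints, divided by $\sqrt D$, converge in law to independent centered normal variables.

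Each change of sign between successive endpoints encloses an eigenray. The number of sign changes tends to a binomial variable with parameters $r-1$ and $\frac12$. Since $r$ is arbitrary, $N\to\infty$ in probability.

The launch slopes can all be chosen above any given $\Lambda$. The eigenrays so found have $T\ge t_1\Lambda^2/2-\sum_j\sup|V_j|$, while the first arrival has $T\le\sum_j\sup|V_j|$. The mean of $\sup|V_j|$ is bounded in $L$ because $\sum l^{-3/2}$ converges. Hence the time spread diverges.

The variance of $W_j''(0)$ also diverges. The term of degree $n$ then dominates (11), and $|J|\to\infty$ in probability. By (12), the mean number of eigenrays with intensity at least $1/\Lambda$ is at most $\Lambda\,\mathbb P(|J|\le\Lambda)$, which tends to zero.

Finally, $\Psi=1/|J|$ in (12) shows that the mean total ray intensity is one. The part arriving before time $\theta$ equals

$$
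\mathbb P\Big(\sum_jW_j(0)+\tfrac12\sum_{i,j}g_{ij}W_i'(0)W_j'(0)\le\theta\Big).
$$

This tends to zero because $(g_{ij})$ is positive definite, $D\to\infty$, and the variance of $W_j(0)$ stays bounded. Result 3 is proved.

Equation (12) also suggests why the Maslov indices in Ref. 1 fell below the number of turns, which was left unexplained there. This remark is approximate and is not used later. For equally spaced, identically distributed screens, the Hessian of (1) is proportional to the tridiagonal matrix with diagonal $2+W_j''(0)/(n+1)$ and off-diagonal $-1$. When eigenrays are weighted by intensity, (12) makes this an Anderson matrix at its band edge. The number $\mu$ of additional caustics is its number of negative eigenvalues. For small diagonal variance $\varsigma^2$ and large $n$, the continuum theory [20] gives

$$
\ln|J|-i\pi\mu\approx n\Big(\frac{\varsigma^2}{2}\Big)^{1/3}\frac{\mathrm{Ai}'(0)-i\,\mathrm{Bi}'(0)}{\mathrm{Ai}(0)-i\,\mathrm{Bi}(0)},\qquad\text{so}\quad \mu\approx\frac{\sqrt3}{\pi}\ln|J|.
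$$

If steeper rays have longer cycles, then $R'<0$ and $\mu$ is subtracted from the Maslov index. Doubling the internal wave energy should multiply the deficit by $2^{1/3}$, and Ref. 1 reports an increase from three to four. The stability exponent quoted there would give a deficit near six, so the magnitude agrees only within a factor of two.

## IV. PULSE STABILITY AND INTENSITY STATISTICS

Equation (6) accounts for the modes $k>K$. The remaining modes may still produce large phases and deflections, which prevents a direct expansion of $F^K_\lambda$. We remove these by following the eigenray, as in wave packet methods [21]. We then expand the field against smooth test functions, where unitarity controls the remainder. Energy conservation converts that weak expansion into a mean square one.

Put $\beta=K^d\varepsilon$, where $d\ge4$ is fixed below. We may assume $\beta\le1$, since otherwise (8), with $K=1$, and (9) follow from (6) and (7) by enlarging $C$. In particular $\delta\le\beta\le1$. Throughout this section $W$ has only modes $k\le K$.

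Let $\gamma$ be an eigenray of $V^K$, and let $W$ be that ocean as seen from $\gamma$. Define

$$
\tilde W_j(u)=W_j(u)-W_j(0)-W_j'(0)u .
$$

Because $\gamma$ is stationary,

$$
T(\gamma+u)=T(\gamma)+p_nu_{n+1}-p_0u_0+\tilde T(u), \tag{16}
$$

where $\tilde T$ is (1) with screens $\tilde W_j$. The same substitution in (3) amounts to translations and multiplications by plane waves. It gives exactly

$$
F^K_\lambda(x,y)=e^{i\lambda[T(\gamma)+p_nx-p_0y]}\,\tilde F(x,y), \tag{17}
$$

where $\tilde F$ is the normalized kernel for the screens $\tilde W_j$.

Let $\mathcal A_j=\exp(ig_j\partial^2/2\lambda)$. It multiplies $e^{iku}$ by $e^{-ia}$, with $a=g_jk^2/2\lambda$. Its action on polynomial multiples of $e^{iku}$ follows by differentiating in $k$. Define

$$
\zeta=i\lambda\sum_j(\mathcal A_j\tilde W_j)(\ell_j),\qquad\chi=\operatorname{Re}\zeta,\qquad\rho=\tilde F-1-\zeta .
$$

Let $\varphi(x,y)$ be the standard normal density on the plane, and let unlabelled integrals run over $(x,y)$. The central estimate, to be proved first, is

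$$
\mathbb E\Big[w\int\varphi\,|\rho|^2\Big]\le C\beta^3 . \tag{18}
$$

**The weak expansion.** As on the right of (15), the $W_j$ are now independent and distributed as $V_j^K$. The inequality $|e^{iz}-1-iz|\le z^2/2$ gives

$$
v_j(u):=\mathbb E\tilde W_j(u)^2\le\delta_j^2u^4/4 .
$$

For a function $f$, write $[f]_j=U_{-t_j}fU_{t_j}$. The normalized kernel of $U_1[f]_j$ is $(\mathcal A_jf)(\ell_j)$. The propagator for the screens $\tilde W_j$ is $U_1M$, where

$$
M=(1+D_n)\cdots(1+D_1),\qquad D_j=[e^{i\lambda\tilde W_j}-1]_j .
$$

The factors $1+D_j$ are independent and unitary.

Let $h,h'$ be Schwartz functions, normalized so that the seminorm $\sup_{0\le t\le1}\|(1+u^8)U_th\|$ is at most one for each. Taylor's formula and $\mathbb Ee^{i\lambda\tilde W_j}=e^{-\lambda^2v_j/2}$ give

$$
\begin{aligned}
\|\mathbb ED_jh\|&\le C\delta_j^2, &\quad \mathbb E\|(D_j-i\lambda[\tilde W_j]_j)h\|^2&\le C\delta_j^4,\\
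\mathbb E\|D_jh\|^2&\le C\delta_j^2, & \|(\mathbb ED_j+\tfrac12\lambda^2[v_j]_j)h\|&\le C\delta_j^4 .
\end{aligned}\tag{19}
$$

The same bounds hold for the adjoints.

Let $M_j$ be the product of the factors with index greater than $j$. The mean of each factor is a contraction. Telescoping the product therefore gives

$$
\|\mathbb E(M_j^\dagger-1)h'\|\le\sum_{i>j}\|\mathbb ED_i^\dagger h'\|\le C\delta^2 .
$$

By unitarity,

$$
\mathbb E\|(M_j^\dagger-1)h'\|^2=-2\operatorname{Re}\langle h',\mathbb E(M_j^\dagger-1)h'\rangle\le C\delta^2 .
$$

A second telescoping gives

$$
\Big\langle h',\Big(M-1-\sum_jD_j\Big)h\Big\rangle=\sum_j\langle(M_j^\dagger-1)h',D_jh\rangle . \tag{20}
$$

Since $M_j$ and $D_j$ are independent, the mean of (20) is $O(\delta^4)$. To bound its mean square, split $D_j$ into $D_j-\mathbb ED_j$ and $\mathbb ED_j$. The terms from the first part are mutually orthogonal, because term $j$ has mean zero given the later screens. Their total mean square is at most $C\delta^2\sum_j\delta_j^2$. The terms from the second part have total root mean square at most $C\delta\sum_j\delta_j^2$.

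Combining these bounds with (19), the remainder $Z=\langle h',(M-1-i\lambda\sum_j[\tilde W_j]_j)h\rangle$ satisfies

$$
\mathbb E|Z|^2\le C\delta^4,\qquad \mathbb EZ=-\tfrac12\lambda^2\sum_j\langle h',[v_j]_jh\rangle+O(\delta^4). \tag{21}
$$

To pass to kernels, let $f(x,y)$ be a Schwartz function. Expand $f/U_1=\sum f_{ll'}e_l(x)e_{l'}(y)$ in Hermite functions. Then

$$
\int\tilde Ff=\sum_{l,l'}f_{ll'}\langle U_{-1}e_l,Me_{l'}\rangle .
$$

The seminorms of $e_l$ and $U_{-1}e_l$ used above are at most $C(1+l)^4$. Let $\|f\|_*$ be the sum of the $L^2$ norms of monomials times derivatives of $f$, of combined order at most $d-2$. Fix $d$ so large that

$$
|f_{ll'}|\le C\|f\|_*(1+l)^{-6}(1+l')^{-6}.
$$

Summing the bounds over $l$ and $l'$ gives three conclusions:

$$
\Big|\int\tilde Ff\Big|\le C\|f\|_*, \tag{22}
$$

$$
\Big|\int\rho f\Big|\le Y\|f\|_*,\qquad\mathbb EY^2\le C\delta^4, \tag{23}
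$$

$$
\mathbb E\int\varphi\rho=-\tfrac12\lambda^2\int\varphi\sum_j(\mathcal A_jv_j)(\ell_j)+O(\delta^4). \tag{24}
$$

Here $Y$ is a weighted sum of the absolute remainders $|Z|$ for the pairs $(U_{-1}e_l,e_{l'})$. It does not depend on $f$, so (23) applies to random test functions.

We shall use the test function $\varphi\bar\zeta$. With $z=k\ell_j$, a mode of unit variance contributes

$$
i\lambda\big[\alpha(e^{-ia}\cos z-1)+\alpha'(e^{-ia}\sin z-z)\big] \tag{25}
$$

to $\zeta$. Both coefficients are bounded by $Ck^2(1+\ell_j^2)$. Their derivatives up to order $d-2$ are bounded by $CK^{d-2}k^2(1+\ell_j^2)$. Since $\zeta$ is Gaussian,

$$
\mathbb E|\zeta|^8\le C\delta^8(1+x^2+y^2)^8,\qquad\mathbb E\|\varphi\bar\zeta\|_*^4\le C\beta^4. \tag{26}
$$

**The energy balance.** Expanding $|\tilde F|^2$ gives

$$
\int\varphi|\rho|^2=\int\varphi|\tilde F|^2-\Theta,\qquad\Theta=\int\varphi\big\{|1+\zeta|^2+2\operatorname{Re}[\rho(1+\bar\zeta)]\big\}.
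$$

By (15), (17) and (6),

$$
\mathbb E\Big[w\int\varphi|\tilde F|^2\Big]=\mathbb E\Big[\mathbf 1_G\int\varphi|F_\lambda^K|^2\Big]\le1 .
$$

It therefore suffices to show that $\mathbb E[w\Theta]=1+O(\beta^3)$.

We also have $\Theta=\int\varphi\{2\operatorname{Re}[\tilde F(1+\bar\zeta)]-|1+\zeta|^2\}$, so (22) and (26) give $\mathbb E\Theta^4\le C$. Using $|w-J|\le2|J|$, (15) and the Schwarz inequality,

$$
|\mathbb E[(w-J)\Theta]|\le(\mathbb E|w-J|)^{1/2}\big(2\,\mathbb E[|J|\Theta^2]\big)^{1/2}\le C\delta^4 .
$$

We may thus replace $w$ by $J$.

Let $J_1=\sum_jg_jW_j''(0)$ be the linear part of (11). The other terms of $J$ are orthogonal to $\chi$, so $\mathbb E[J\chi]=\mathbb E[J_1\chi]$. Replacing $J$ by one in the terms containing $|\zeta|^2$ and $\rho$ costs $O(\delta^3)$, by (14), (23) and (26). The same estimates bound the term containing $\rho\bar\zeta$ by $C\delta^2\beta$. Hence, by (24),

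$$
\mathbb E[J\Theta]=1+\int\varphi\Big\{2\,\mathbb E[J_1\chi]+\mathbb E|\zeta|^2-\lambda^2\sum_j\operatorname{Re}(\mathcal A_jv_j)(\ell_j)\Big\}+O(\beta^3). \tag{27}
$$

The expression in braces is a sum over modes. For a mode of unit variance,

$$
J_1=-g_jk^2\alpha,\qquad\chi=\lambda\sin a\,(\alpha\cos z+\alpha'\sin z),
$$

$$
v_j(u)=2+k^2u^2-2\cos ku-2ku\sin ku .
$$

The required actions of $\mathcal A_j$ are $k^2u^2\mapsto z^2+2ia$ and $ku\sin ku\mapsto e^{-ia}(z\sin z+2ia\cos z)$. Together with (25), these give

$$
\begin{aligned}
2\,\mathbb E[J_1\chi]&=-4\lambda^2a\sin a\cos z,\\
\mathbb E|\zeta|^2&=\lambda^2\big[2+z^2-2\cos a\,(\cos z+z\sin z)\big],\\
\lambda^2\operatorname{Re}\mathcal A_jv_j&=\mathbb E|\zeta|^2-4\lambda^2a\sin a\cos z .
\end{aligned}
$$

The braces in (27) vanish identically, and (18) follows. The cancellation is the ray-centered form of the energy balance known from second order Rytov theory [14].

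**The pulse shape.** Take $K=1$, so that $\delta\le\beta=\varepsilon$. Let $\tau(x,y)$ be the least travel time between $y$ and $x$ in $V^1$, minus $(x-y)^2/2$. It is stationary jointly with $F_\lambda$. For a minimizing eigenray $\gamma$ at $(0,0)$, put

$$
\Delta=\tau(x,y)-\tau(0,0)-p_nx+p_0y .
$$

All these terms are integrable. Stationarity and the symmetry of $\varphi$ give $\mathbb E\int\varphi\Delta=0$. The trial path $u_j=\ell_j$ in (16) gives $\Delta\le\sum_j\tilde W_j(\ell_j)$. By (12), then,

$$
\mathbb E\int\varphi|\Delta|=2\,\mathbb E\int\varphi\max(\Delta,0)\le2\int\varphi\,\mathbb E\Big[|J|\,\Big|\sum_j\tilde W_j(\ell_j)\Big|\Big]\le C\varepsilon . \tag{28}
$$

On $G$, Eq. (17) implies

$$
|F^1_\lambda-e^{i\lambda\tau}|=|\tilde F-e^{i\lambda\Delta}|\le|\rho|+|\zeta|+2|\Delta| .
$$

Average over the ocean and against $\varphi$. By (15), (18), (26) and (28), the event $G$ contributes at most $C\varepsilon$. By (6), its complement contributes at most $2\,\mathbb P(G^c)^{1/2}$, and restoring the modes $k>1$ costs at most $2\varepsilon$. Stationarity removes the average against $\varphi$, leaving

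$$
\mathbb E|F_\lambda(0,0)-e^{i\lambda\tau(0,0)}|\le C\varepsilon .
$$

Integration against $S$ proves (8).

**The peak intensity.** Now let $K$ be general, and draw the endpoints $(x,y)$ independently from $\varphi$. This does not change the law of $A$. On $G$, the prefactor in (17) only delays the pulse, so it does not affect the peak. Put $\chi_S=\int\chi\,S(d\lambda)$. Since $S$ is a probability measure,

$$
1+\chi_S\le\sup_\theta\Big|\int(1+\zeta)e^{-i\lambda\theta}S(d\lambda)\Big|\le1+\chi_S+\tfrac12\int|\zeta|^2S(d\lambda).
$$

The lower bound comes from $\theta=0$, and the upper from $|1+\zeta|\le\frac12(1+|1+\zeta|^2)$. Equations (6), (15), (18) and (26) now give

$$
\mathbb E\big[\mathbf 1_G|A-1-\chi_S|\big]\le CB,\qquad B=\beta^{3/2}+\varepsilon_K . \tag{29}
$$

For independent screens $W_j$, the variable $\chi_S$ is a centered Gaussian. By (25), its variance is the sum (7) restricted to $k\le K$, for every $(x,y)$. Adding an independent Gaussian of variance at most $4\varepsilon_K^2$ brings the variance to $s^2$. Conditioning on an eigenray introduces the weight $w$, which changes probabilities by at most $\mathbb E|w-1|\le C\delta$. Markov's inequality applied to (29) thus gives, for every $\eta>0$,

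$$
\sup_\xi|\mathbb P(A-1\le s\xi)-\Phi(\xi)|\le C\Big(\delta+\frac B\eta+\frac\eta s\Big).
$$

Choose $\eta=\sqrt{Bs}$. Passing from $A-1$ to $\ln A$ replaces $\xi$ by $(e^{s\xi}-1)/s$, which changes $\Phi$ by at most $Cs$. Finally, $\delta$ and $s$ are at most $2\beta$, while $\sqrt{B/s}\ge\beta^{1/4}/\sqrt2$. Both terms are therefore absorbed in $C\sqrt{B/s}$, and (9) is proved.

## V. DISCUSSION AND SUMMARY

We have shown that a single parameter, $\varepsilon$, bounds the distortion of a pulse on a timefront branch, however chaotic its rays may be. The linear rate in (8) cannot be improved. Indeed, the distortion is at least $|A-1|$, which by (9) is of order $\varepsilon$ in the oceans (10). Taking $b$ small and then $L$ large in (10) produces the combination that Ref. 1 found in none of the classical propagation regimes: extensive nonlocal micromultipathing, a narrow pulse and lognormal intensity.

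Three consequences follow. First, the unsaturated regime does not require the absence of micromultipaths. This removes the conceptual objection raised in Ref. 1 against an unsaturated interpretation of the early AET arrivals.

Second, the lognormal law for the wave need not be inherited from the rays. In Result 3 every eigenray becomes faint and the micromultipath time spread exceeds any number of carrier periods. The pulse meanwhile keeps its shape, and its log-intensity has the limiting variance $4s^2$ given by (7).

Third, the delay $\tau$ in (8) is, with high probability, the travel time of the unique eigenray of the smoothed ocean. When $\varepsilon$ is small, this ray is the appropriate one for tomography, even if the unsmoothed micromultipaths lie far apart.

The results have limitations. They are proved for the model of Sec. II, whose reduction from the Helmholtz equation is assumed. They do not cover the near-axial finale, where the apex approximation fails. The lognormal law is a small variance limit, and it does not settle the shape of the far tails or the distribution at $\varepsilon$ of order one. We have not computed the constants or evaluated $\varepsilon$ for the AET environment, which may lie near the edge of the regime treated here. A quantitative comparison would require the spectra $m_j$ of the apex delays, from which (7) gives a prediction with no adjustable parameter.
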